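\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{A Short Proof of Approximability for\\
Combinatorial Contracts with Arbitrary Costs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider linear contracts for one agent who may take any subset of $n$
hidden actions. Deng, Li, and Liu (2026) proved that, for monotone
subadditive rewards and arbitrary nonnegative costs, a
$(1-\eps)$-approximate contract can be found with $O(n\log(n+1)/\eps)$
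best-response and value queries, or with as many supply queries when rewards
are additive. We give a simpler proof, which also removes the logarithm. The
algorithm is a single loop: offer the agent the whole reward, and then keep
cutting the agent's current payment by the same amount. The analysis applies
one elementary inequality twice, first to the principal's shares, which gives
the approximation guarantee, and then to the step lengths, which bounds the
number of best-response queries by $n/\eps+n+1$. It involves no guessing, no
geometric grid, and no decomposition of the agent's response curve.
\end{abstract}

\section{Introduction}

A principal who delegates a project can often see its outcome but not the
work behind it, and so must motivate that work through outcome-dependent pay.
In the combinatorial-action model of D\"utting, Ezra, Feldman, and
Kesselheim~\cite{DEFK21}, the work is a subset $S$ of
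$[n]=\{1,\ldots,n\}$. It earns the principal an expected reward $f(S)$ and
costs the agent $c(S)$. Offered a share $\alpha\in[0,1]$ of the reward, the
agent picks a \emph{best response} $S_\alpha$ maximizing $\alpha f(S)-c(S)$,
which leaves the principal with
\[
   P(\alpha)=(1-\alpha)f(S_\alpha).
\]
The task is to approximate $\OPT=\max_{\alpha\in[0,1]}P(\alpha)$ from oracle
access to the instance. The number of queries should depend on $n$ and the
accuracy alone, however large, small, or close together the numbers in the
instance may be.

D\"utting, Feldman, Gal-Tzur, and Rubinstein~\cite{DFGR26} showed that exact
optimization takes exponentially many supply queries already for additive
rewards and supermodular costs, and asked whether such instances can be
approximated. Deng, Li, and Liu~\cite{DLL26} answered this with an FPTAS that
allows arbitrary costs and makes $O(n\log(n+1)/\eps)$ queries.

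Their proof has three stages. It first compares the maximum welfare $W$ with
$\OPT$, by cutting the agent's utility curve into linear pieces, grouping the
pieces into epochs, and grouping the actions into blocks. It then uses this
comparison to confine the optimal value of $1-\alpha$ to an interval
determined by one action of the optimal response. Finally, it guesses that
action and covers each of the $n$ candidate intervals by a geometric grid.

We replace the three stages by one descent through the contracts. The
following two statements are Theorems~1 and~2 of~\cite{DLL26}, with the same
hypotheses and with the query bound improved to $n/\eps+n+1\leq3n/\eps$.

\begin{theorem}[Supply queries]\label{thm:supply}
Suppose that $f$ is additive and nonnegative, and that $c$ is any nonnegative
set function with $c(\varnothing)=0$. Given $\eps\in(0,1)$, one can
deterministically find a contract $\widehat\alpha$ with
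$P(\widehat\alpha)\geq(1-\eps)\OPT$ from at most $n/\eps+n+1$ supply queries
to $c$, $n$ value queries to $f$, and one value query to $c$.
\end{theorem}

Supply queries serve only to simulate best responses, so this follows from
the corresponding statement for a larger class of rewards.

\begin{theorem}[Subadditive rewards]\label{thm:general}
Suppose that $f$ and $c$ are nonnegative with
$f(\varnothing)=c(\varnothing)=0$, and that $f$ is monotone and subadditive.
Given $\eps\in(0,1)$, one can deterministically find a contract
$\widehat\alpha$ with $P(\widehat\alpha)\geq(1-\eps)\OPT$ from at most
$n/\eps+n+1$ best-response queries, as many value queries to $f$, and one
value query to $c$.
\end{theorem}

The algorithm sets $\eta=\eps W/n$, starts at $\alpha=1$, and repeats
\[
   \alpha\;\gets\;\alpha-\frac{\eta}{f(S_\alpha)}
\]
until the share or the reward runs out. Each step lowers the payment for the
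current response by exactly $\eta$. Suppose that there are $K$ steps, and let
$B$ be the best principal utility seen. Within a step the principal can gain
at most $\eta$ and the agent can lose at most $\eta$, so
\[
   \OPT\leq B+\eta
   \qquad\text{and}\qquad
   W\leq K\eta .
\]
Two applications of a single charging inequality give
\[
   K\eta\leq n(B+\eta)
   \qquad\text{and}\qquad
   K\eta\leq W+n\eta .
\]
The first three bounds yield $B\geq(1-\eps)\OPT$, and the fourth says
$K\leq n/\eps+n$. No earlier result is needed.

Section~\ref{sec:related} discusses earlier work and the ideas we take from
it. Section~\ref{sec:model} sets up the model, and
Section~\ref{sec:algorithm} contains the entire proof of both theorems.
Section~\ref{sec:followup} adds two complements that the proof does not use:
the welfare comparison of~\cite{DLL26} as a corollary, and a matching lower
bound for best-response queries. Section~\ref{sec:conclusion} concludes.

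\section{Related work}\label{sec:related}

The first FPTAS for the model~\cite{DEFK21} searches a geometric grid whose
size depends on the bit length of the input. D\"utting, Ezra, Feldman, and
Kesselheim~\cite{DEFK25} removed that dependence for monotone rewards and
additive costs, and their method was extended to subadditive costs
in~\cite{DFGR26}. Klimm, Lippke, and Warode~\cite{KLW26} adapt geometric
discretization to continuous effort.

The closest work is that of Deng, Li, and Liu~\cite{DLL26}, to whom the
approximability result is due; we know of no other proof of it. We keep two
ideas from their argument, both of which they trace to~\cite{DEFK25}. One is
to fix the scale by computing the welfare at $\alpha=1$. The other is to
charge each action at the smallest share at which it is used, as in the proof
of $W\leq n\OPT$ in~\cite[Lemma~5]{DLL26}. Our Lemma~\ref{lem:charge} is a
version of that charging argument, carried out one action at a time and
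stated for arbitrary sequences of sets and weights. What is new is the
descent, together with the observation that in this generality the same
inequality controls both its accuracy and its length.

Lemma~\ref{lem:envelope} is the standard upper-envelope property of linear
contracts~\cite{DRT19,DEFK21}. Scanning an interval with steps as long as the
observed values safely allow is a classical device in Lipschitz global
optimization, going back to Evtushenko~\cite{Evt71}. Our lower bound modifies
the equal-revenue instance of~\cite{DFGR26}, in the form presented
in~\cite[Appendix~B]{DLL26}.

\section{Model and oracle access}\label{sec:model}

Throughout, $f,c:2^{[n]}\to\mathbb{R}_{\geq0}$ satisfy
$f(\varnothing)=c(\varnothing)=0$. The reward is monotone and subadditive,
meaning that $f(S)\leq f(S\cup T)\leq f(S)+f(T)$ for all $S$ and $T$. Nothing
more is assumed about the cost.

\paragraph{Responses and welfare.}
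The agent's utility is
\[
   g(\alpha)=\max_{S\subseteq[n]}\{\alpha f(S)-c(S)\},
\]
and the best response $S_\alpha$ is a maximizer of largest reward. The
maximum welfare is $W=g(1)$. In the analysis we use these definitions for all
real $\alpha$. The empty set is available and $f,c\geq0$, so
\begin{equation}\label{eq:zero}
   g\geq0,
   \qquad\text{and}\qquad
   g(\alpha)=0\ \text{ if }\ \alpha\leq0\ \text{ or }\ f(S_\alpha)=0 .
\end{equation}

\paragraph{Queries.}
As in~\cite{DLL26}, numbers are exact reals and we count oracle calls. A
value query reveals $f(S)$ or $c(S)$, and a best-response query at
$\alpha\in[0,1]$ reveals $S_\alpha$. A supply query at prices
$p\in\mathbb{R}^n_{\geq0}$ reveals a maximizer of $\sum_{i\in S}p_i-c(S)$,
with ties broken toward larger cost. If $f$ is additive and $\alpha>0$, the
prices $p_i=\alpha f(\{i\})$ produce $S_\alpha$: among sets of equal agent
utility, larger cost is the same as larger reward.

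\section{Descent by equal payment cuts}\label{sec:algorithm}

We need one fact about the agent and one about the reward function. After
proving them we state the algorithm and analyze it.

\subsection{From responses to utility changes}

When the share changes, the agent's utility changes at a rate that lies
between the rewards of the old and the new response.

\begin{lemma}[Envelope inequalities]\label{lem:envelope}
If $\beta<\alpha$, then
\[
   (\alpha-\beta)f(S_\beta)\;\leq\;g(\alpha)-g(\beta)
   \;\leq\;(\alpha-\beta)f(S_\alpha).
\]
In particular, $f(S_\alpha)$ is nondecreasing in $\alpha$.
\end{lemma}

\begin{proof}
We have
$g(\alpha)\geq\alpha f(S_\beta)-c(S_\beta)=g(\beta)+(\alpha-\beta)f(S_\beta)$,
and likewise with $\alpha$ and $\beta$ exchanged.
\end{proof}

\subsection{The charging inequality}

Subadditivity enters only through the next lemma, which mentions neither
costs nor contracts.

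\begin{lemma}[Charging]\label{lem:charge}
For any sets $T_1,\ldots,T_K\subseteq[n]$ and any reals
$0=x_0\leq x_1\leq\cdots\leq x_K$,
\[
   \sum_{k=1}^K(x_k-x_{k-1})f(T_k)\;\leq\;n\max_{1\leq k\leq K}x_kf(T_k).
\]
\end{lemma}

\begin{proof}
By subadditivity, the left side is at most
$\sum_{i\in[n]}f(\{i\})\sum_{k:\,i\in T_k}(x_k-x_{k-1})$. An action in none
of the sets contributes nothing. If $T_\ell$ is the last set containing $i$,
then $i$ contributes at most $f(\{i\})\,x_\ell\leq x_\ell f(T_\ell)$, by
monotonicity.
\end{proof}

\subsection{The resulting FPTAS}

In Algorithm~\ref{alg:descent}, each contract $\alpha>0$ that is reached
costs one best-response query and one value query to $f$. A nonpositive share
ends the loop without a query.

\begin{algorithm}[H]
\caption{Descent by equal payment cuts}\label{alg:descent}
\begin{algorithmic}[1]
\State Set $\alpha\gets1$, $W\gets f(S_1)-c(S_1)$, and $\eta\gets\eps W/n$.
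\State \textbf{if} $W=0$ \textbf{then return} $\alpha$.
\While{$\alpha>0$ and $f(S_\alpha)>0$}
   \State Record $\alpha$ and $P(\alpha)=(1-\alpha)f(S_\alpha)$.
   \State $\alpha\gets\alpha-\eta/f(S_\alpha)$.
\EndWhile
\State \Return a recorded contract with the largest $P(\alpha)$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorems~\ref{thm:supply} and~\ref{thm:general}]
Lemma~\ref{lem:envelope} gives $P(\alpha)\leq g(1)-g(\alpha)\leq W$, so every
contract is optimal if $W=0$. Let $W>0$. The loop is entered because
$f(S_1)\geq W$, and it ends because every step has length at least
$\eta/f([n])$.

Let $1=\alpha_1>\cdots>\alpha_K$ be the recorded contracts, let
$\alpha_{K+1}$ be the share at exit, and let $B=\max_{k\leq K}P(\alpha_k)$ be
the utility of the output. For $1\leq k\leq K$, write $r_k=f(S_{\alpha_k})$
for the reward and $s_k=\alpha_k-\alpha_{k+1}$ for the step length, and put
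$s_0=0$. The update rule says
\begin{equation}\label{eq:step}
   s_kr_k=\eta,
   \qquad\text{and hence}\qquad
   (1-\alpha_{k+1})r_k=P(\alpha_k)+\eta\leq B+\eta .
\end{equation}

\emph{The principal gains at most $\eta$ within a step.}
By Lemma~\ref{lem:envelope}, a contract $\alpha\in[\alpha_{k+1},\alpha_k]$
has $P(\alpha)\leq(1-\alpha_{k+1})r_k$. A contract $0\leq\alpha<\alpha_{K+1}$
has $f(S_\alpha)\leq f(S_{\alpha_{K+1}})=0$ by the exit condition. So
\eqref{eq:step} gives
\begin{equation}\label{eq:opt}
   \OPT\leq B+\eta .
\end{equation}

\emph{The agent loses at most $\eta$ within a step.}
Lemma~\ref{lem:envelope} gives $g(\alpha_k)-g(\alpha_{k+1})\leq s_kr_k=\eta$.
Since $g(\alpha_1)=W$, and $g(\alpha_{K+1})=0$ by~\eqref{eq:zero}, summing
over $k$ gives
\begin{equation}\label{eq:welfare}
   W\leq K\eta .
\end{equation}

\emph{Charging the principal's shares.}
Apply Lemma~\ref{lem:charge} with $T_k=S_{\alpha_k}$ and
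$x_k=1-\alpha_{k+1}$. By~\eqref{eq:step},
\begin{equation}\label{eq:shares}
   K\eta=\sum_{k=1}^Ks_kr_k\leq n(B+\eta).
\end{equation}

\emph{Charging the step lengths.}
The rewards $r_k$ are nonincreasing, so the steps $s_k=\eta/r_k$ are
nondecreasing and Lemma~\ref{lem:charge} also applies with $x_k=s_k$. It
bounds the first sum below by $n\eta$. The second sum is at most $W$, because
Lemma~\ref{lem:envelope} gives $s_{k-1}r_k\leq g(\alpha_{k-1})-g(\alpha_k)$
and these differences telescope:
\begin{equation}\label{eq:lengths}
   K\eta=\sum_{k=1}^K(s_k-s_{k-1})r_k+\sum_{k=2}^Ks_{k-1}r_k
   \leq n\eta+W .
\end{equation}

Now \eqref{eq:welfare} and~\eqref{eq:shares} give
$\eta=\eps W/n\leq\eps(B+\eta)$, so by~\eqref{eq:opt},
\[
   B\geq(1-\eps)(B+\eta)\geq(1-\eps)\OPT .
\]
Dividing~\eqref{eq:lengths} by $\eta$ gives $K\leq n+n/\eps$. The algorithm
queries at most $K+1$ responses and their rewards, and the single cost
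$c(S_1)$. This proves Theorem~\ref{thm:general}.

For additive $f$, the $n$ singleton values determine every reward. All
queried shares are positive, so each best response is one supply query. This
proves Theorem~\ref{thm:supply}.
\end{proof}

\section{Beyond the FPTAS: welfare and optimality}\label{sec:followup}

The comparison between welfare and the principal's utility, which is the
first stage of the proof in~\cite{DLL26}, can be read off from the descent.

\begin{corollary}[{\cite[Lemma~5]{DLL26}}]\label{cor:welfare}
Under the hypotheses of Theorem~\ref{thm:general}, $\OPT\leq W\leq n\OPT$.
\end{corollary}

\begin{proof}
The left inequality opens the proof above. If $W>0$, then \eqref{eq:welfare}
and~\eqref{eq:shares} give $W\leq n(B+\eta)\leq n\OPT+\eps W$ for every
$\eps\in(0,1)$. Let $\eps\to0$.
\end{proof}

The descent is also optimal up to a constant factor among algorithms that use
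best-response and value queries, unless $\eps$ is exponentially small.

\begin{proposition}[Matching lower bound]\label{prop:lower}
Let $2^{-n/2}\leq\eps\leq1/16$. Suppose that, on every instance with additive
rewards, a randomized algorithm makes at most $Q$ best-response and value
queries and returns a $(1-\eps)$-approximate contract with probability at
least $2/3$. Then $Q+1\geq n/(96\eps)$.
\end{proposition}

The idea is to hide one block of prohibitively costly sets in an
equal-revenue instance; Appendix~\ref{app:lower} has the details. The
proposition uses nonmonotone costs, and it makes no claim about supply
queries at general prices.

\section{Conclusion and discussion}\label{sec:conclusion}

Approximating a contract with arbitrary costs does not require locating the
optimal share in advance. Cutting the agent's payment in equal amounts
approximates the principal's utility up to that amount, and one charging
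inequality shows both that the amount is small enough and that few cuts are
made.

The grid search of~\cite{DLL26} keeps two advantages. Once the welfare and
the singleton rewards are known, its contracts can be queried in parallel,
whereas the descent is sequential. It is also known to tolerate approximate
best responses~\cite[Theorem~7]{DLL26}, a setting that we have not treated.
It would be interesting to know whether general supply queries can beat the
bound $O(n/\eps)$.

\appendix
\small

\section{Proof of the best-response lower bound}\label{app:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Give action $i$ reward $2^{i-1}$, and identify each set with its reward
$t\in\{0,\ldots,2^n-1\}$. In the \emph{base instance}, set $t$ costs $t-H_t$,
where $H_t=\sum_{h=1}^t1/h$. With $\delta=1-\alpha$, the agent's utility from
$t$ is $H_t-\delta t$. This is concave in $t$, with increments $1/t-\delta$.
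A best response $t\geq1$ therefore has $1/t\geq\delta$, so every contract
gives the principal at most $1$.

Let $M$ be the power of two with $1/(32\eps)<M\leq1/(16\eps)$, so that
$0\leq\log_2M\leq n/2-4$. For each integer $e$ with $\log_2M<e\leq n-2$,
split $[2^e,2^{e+1}]$ into $M$ intervals $[m,m+d]$ of length $d=2^e/M\geq2$.
Call the integers strictly inside such an interval a \emph{block}. The blocks
are disjoint, and their number is
\[
   L=M(n-2-\log_2M)\geq\frac{Mn}{2}\geq\frac{n}{64\eps}.
\]

For a block $J=\{m+1,\ldots,m+d-1\}$, form the instance $I_J$ by raising the
cost of every set in $J$ to $2^n$, so that none of them is ever a best
response. Take $\delta=(H_{m+d}-H_m)/d\in(0,1)$. The concave function
$H_t-\delta t$ has equal values at $m$ and $m+d$, and hence no larger value
outside $J$. Thus $m+d$ maximizes the agent's utility in $I_J$, and
\[
   \OPT(I_J)\geq\delta(m+d)
   =\frac1d\sum_{j=0}^{d-1}\frac{m+d}{m+d-j}
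   \geq1+\frac{d-1}{2(m+d)}
   \geq1+\frac1{8M}
   \geq1+2\eps ,
\]
where we used $d-1\geq d/2$ and $m+d\leq2^{e+1}=2Md$. On the other hand, if
the base response to a contract lies outside $J$, then it is also the
response in $I_J$, since only the costs in $J$ have risen. Such a contract
earns at most $1<(1-\eps)(1+2\eps)$ and so is not $(1-\eps)$-approximate for
$I_J$.

Fix the algorithm's random bits and run it on the base instance. Mark a block
if it contains a set whose value is queried, a set returned by a
best-response query, or the base response to the output contract. At most
$Q+1$ blocks are marked. If $J$ is unmarked, the algorithm receives the same
answers on $I_J$, returns the same contract, and fails. Averaging over the
random bits and a uniformly random block gives $2/3\leq(Q+1)/L$, so
$Q+1\geq n/(96\eps)$.
\end{proof}

\end{document}
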